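\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{obs}{Observation}
\newtheorem{cor}{Corollary}

\newcommand\hn{\textsc{HN}}
\newcommand\uhn{\textsc{UHN}}
\newcommand\ruhn{\textsc{RUHN}}
\newcommand\T{\mathcal{T}}

\title{\textbf{A short proof of the quadratic kernel for root-uncertain hybridization number}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the root-uncertain hybridization number problem we look for a rooted phylogenetic
network with at most $k$ reticulations that displays some rooting of each of several unrooted
binary trees. Van Iersel, Kelk, Stamoulis, Stougie and Boes showed that collapsing common pendant
subtrees and truncating common chains to length $5k$ gives a kernel with fewer than $20k^2$ taxa,
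however many trees there are. We give a short proof of this theorem. It uses no generators, does
not rearrange the network, and has no case distinction on the position of the roots. It also shows
that chains can be truncated to length $2k+3$, which leaves at most $8k^2+11k-3$ taxa. We then give
short proofs of two companion results of the same authors: the problem is APX-hard, and the
unrooted hybridization number of two trees equals their TBR distance.
\end{abstract}

\section{Introduction}

Phylogenetic trees inferred from different genes of the same set of taxa $X$ often disagree. One
way to measure the disagreement is to embed the trees in a rooted phylogenetic network with as few
reticulations as possible. For rooted binary trees this is the \textsc{Hybridization Number} (\hn)
problem. It is NP-hard and APX-hard for two trees \cite{BShard}. It is however fixed parameter
tractable (FPT) in the number $k$ of reticulations, that is, solvable in time
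$f(k)\cdot\mathrm{poly}(n)$ on inputs of size $n$. This was shown for two trees in \cite{BSfpt} and
for arbitrarily many in \cite{IL}.

Most inference methods return unrooted trees, and a misplaced root can create conflict that is
absent from the data. For this reason van Iersel, Kelk, Stamoulis, Stougie and Boes \cite{IKSSB}
studied \textsc{Root Uncertain Hybridization Number} (\ruhn), in which the roots are chosen
together with the network. Their principal result on this problem, and the main subject of this
article, is a quadratic kernel for any number of trees \cite[Theorem~5]{IKSSB}.

The difficult step is to show that a common chain, once truncated to $5k$ taxa, can be restored
without additional reticulations. The proof in \cite{IKSSB} follows the approach used for rooted
trees in \cite{IL,IKS}. It passes to the \emph{generator} underlying the network, finds two taxa of
the chain on one side of the generator, and moves the whole chain onto that side. In the
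root-uncertain setting the rooted trees then have to be rearranged as well. Both orientations of
the chain must be considered, and a pair of taxa at the end of the chain needs a separate argument
based on maximality.

In Section~\ref{sec:kernel} we replace this with the following argument. Deleting all edges that
enter reticulations leaves at most $k+1$ trees. Among $2k+3$ taxa of a common chain, three lie in
the same one. The node where the paths between these three taxa meet is then the same in the
embedding of every input tree, and a new leaf placed next to this node lengthens the chain in all
trees at once. The direction of the edge that receives the leaf is irrelevant, so the roots play no
part. Since $2k+3\le 5k$ for all $k\geq1$, we obtain the original theorem along with a smaller
kernel.

Several ingredients are known. Cutting a network at its reticulations is the usual way to obtain an
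agreement forest \cite{BGMS}, and is also used for tree containment \cite{GDZ}. In agreement
forests, the fact that three taxa suffice to represent a chain goes back to Allen and Steel
\cite{AS}. Kelk, Meuwese and van Iersel \cite{KMI} use this fact in their generator-free kernel for
agreement forests of many trees, and they note that it does not matter which taxa of a chain are
deleted. Our final count of the taxa is that of \cite{IL}, carried out in the network itself. What
we add is the use of the pigeonhole principle on the $k+1$ trees, in place of the sides of a
generator, which makes it unnecessary to gather the chain in one place.

The remainder of the article is independent of the kernel and treats the other two theorems of
\cite{IKSSB} on hybridization numbers. (Their results on tree containment are not considered here.)
In Section~\ref{sec:hard} we prove that {\ruhn} is APX-hard by taking many copies of a rooted
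instance. In Section~\ref{sec:uhn} we use exchanges between spanning trees to show that the
unrooted hybridization number of two trees is their tree bisection and reconnection (TBR) distance.
Section~\ref{sec:concl} lists some open problems.

\section{Preliminaries}

All networks and phylogenetic trees in this article are binary. A \emph{rooted network} on $X$ is a
directed acyclic graph with a single root, which has outdegree 2, and with leaves of indegree 1
that are identified with the taxa in $X$. Every other node has indegree 1 and outdegree 2, or is a
\emph{reticulation}, with indegree 2 and outdegree 1. An \emph{unrooted network} on $X$ is a
connected graph whose leaves are the taxa and whose other nodes have degree 3. For either kind of
network $N=(V,E)$ we put $r(N)=|E|-|V|+1$. In a rooted network this is the number of reticulations.
A network with $r(N)=0$ is a (rooted or unrooted) \emph{tree on $X$}.

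A network \emph{displays} a tree $T$ of the same kind if it contains a subdivision of $T$, called
an \emph{image} of $T$. A \emph{rooting} of an unrooted tree is obtained by subdividing one edge
and making the new node the root.

\medskip\noindent
\textbf{Problem: }\textsc{Root Uncertain Hybridization Number} (\ruhn)\\
\textbf{Input: }A set $\T$ of unrooted trees on $X$.\\
\textbf{Output: }A rooted network $N$ on $X$, with an image of some rooting of each $T\in\T$.\\
\textbf{Goal: }Make $r(N)$ as small as possible.

\medskip\noindent
We call such an $N$ a \emph{solution} for $\T$ and write $h^{ru}(\T)$ for the optimum. If
$|X|\le3$ there is only one unrooted tree and the optimum is 0 (by convention, when $|X|=1$). The
problem {\hn}, with optimum $h^r$, is defined in the same way for rooted trees and a rooted
network. The problem {\uhn}, with optimum $h^u$, has unrooted trees and an unrooted network.

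Let $S$ be any tree, possibly with directed edges and unlabelled leaves, and let $Y$ be a set of
taxa in $S$. We write $S|Y$ for the \emph{unrooted} tree obtained by ignoring directions, taking
the minimal subtree that connects $Y$, and suppressing the nodes of degree 2. For unrooted trees on
$X$ we put $T-x=T|(X\setminus\{x\})$ and $\T-x=\{T-x: T\in\T\}$. The \emph{median} of three leaves
of a tree is the unique node on all three paths between them. To \emph{hang} a taxon on an edge is
to subdivide the edge and attach the taxon to the new node.

A \emph{switching} of a rooted network $N$ is obtained by deleting one incoming edge of each
reticulation. It is a spanning tree, because $N$ is acyclic and each node other than the root keeps
exactly one parent. The next two observations are standard.

\begin{obs}\label{obs:switch}
A rooted network $N$ on $X$ displays a rooting of an unrooted tree $T$ on $X$ if and only if
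$T=S|X$ for some switching $S$ of $N$.
\end{obs}
\begin{proof}
An image of a rooting uses at most one edge into each node, so it extends to a switching $S$, and
then $S|X=T$. Conversely, the minimal subtree of a switching $S$ that connects $X$ is an image of a
rooting of $S|X$.
\end{proof}

\begin{obs}\label{obs:delete}
For every $x\in X$ we have $h^{ru}(\T-x)\le h^{ru}(\T)$.
\end{obs}
\begin{proof}
We may assume $|X|\geq4$. Delete $x$ from a solution and \emph{clean up}: repeatedly delete
unlabelled nodes of outdegree 0, delete a root of outdegree 1, suppress nodes of indegree and
outdegree 1, and merge parallel edges. No step creates a reticulation, and each step retains an
image of a rooting of every $T-x$.
\end{proof}

\section{The root-uncertain variant (RUHN)}

\subsection{RUHN parameterized by hybridization number}\label{sec:kernel}

We first recall the two reduction rules of \cite{IKSSB}. A \emph{common pendant subtree} of $\T$ is
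a rooted tree that can be detached from every $T\in\T$ by deleting one edge, its root being an
endpoint of that edge. A common pendant subtree with exactly two taxa is a \emph{common cherry}.

Let $x_1,\dots,x_t$ be distinct taxa and let $p_i$ be the neighbour of $x_i$ in an unrooted tree
$T$. The sequence $(x_1,\dots,x_t)$ is a \emph{chain} of $T$ if $(p_1,\dots,p_t)$ is a path, except
that $p_1=p_2$ and $p_{t-1}=p_t$ are permitted. It is a \emph{common chain} if it is a chain of
every $T\in\T$.

\begin{description}
\item[Subtree reduction:] In every tree, replace a maximal common pendant subtree that has at least
two taxa by one new taxon.
\item[$d$-Chain reduction:] Given a maximal common chain $(x_1,\dots,x_t)$ with $t>d$, replace
every $T\in\T$ by $T|(X\setminus\{x_{d+1},\dots,x_t\})$.
\end{description}

Deciding whether $h^{ru}(\T)=0$ amounts to checking that all the trees are equal, so we take
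$k\ge1$.

\begin{thm}\label{thm:kernel}
Let $k\ge1$ and $d\ge 2k+3$. Let $\T$ be any set of unrooted trees on $X$, and let $\T'$, on $X'$,
be obtained by applying the subtree and $d$-chain reductions until neither applies. Then
$h^{ru}(\T)\le k$ if and only if $h^{ru}(\T')\le k$, and in that case
\[
|X'|\le d(4k-1)+k.
\]
\end{thm}

The choice $d=5k$ gives $|X'|<20k^2$ and is Theorem~5 of \cite{IKSSB}. As there, the size bound
concerns YES instances, and a reduced instance that exceeds it is rejected. The choice $d=2k+3$
gives $|X'|\le 8k^2+11k-3$.

We remove one taxon at a time, beginning with cherries.

\begin{claim}\label{cl:cherry}
If $\{x,y\}$ is a common cherry of $\T$ and $h^{ru}(\T-y)\le k$, then $h^{ru}(\T)\le k$.
\end{claim}
\begin{proof}
This is trivial for $|X|\le 3$. Otherwise take a solution for $\T-y$ and hang $y$ on the edge
entering $x$. Every image contains this edge, so we obtain a solution for $\T$.
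\end{proof}

The next claim is the heart of the proof.

\begin{claim}\label{cl:chain}
If $(x_1,\dots,x_t)$ is a common chain of $\T$ with $t\ge 2k+4$ and $h^{ru}(\T-x_t)\le k$, then
$h^{ru}(\T)\le k$.
\end{claim}
\begin{proof}
Let $N$ be a solution for $\T-x_t$ with $r(N)\le k$. Let $F$ be obtained from $N$ by deleting both
incoming edges of every reticulation. Every switching consists of $F$ and $r(N)$ further edges, so
$F$ is a forest with at most $k+1$ components. Since $t-1>2(k+1)$, some component contains three
taxa $x_a,x_b,x_c$ with $a<b<c\le t-1$.

In each $T\in\T$ the neighbours of $x_i$ and $x_{i+1}$ are equal or adjacent, so renaming $x_i$ as
$x_{i+1}$ turns $T-x_{i+1}$ into $T-x_i$. Carry out this renaming in $N$ for
$i=t-1,t-2,\dots,b+1$. Now $N$ is a solution for $\T-x_{b+1}$, and $x_a,x_b,x_{c+1}$ lie in one
component of $F$. Ignoring directions, let $v$ be their median in that component, and let $e$ be
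the first edge on the path in $F$ from $v$ to $x_{c+1}$ (see Figure~\ref{fig:chain}). Hang
$x_{b+1}$ on $e$. This gives a rooted network $N^+$ on $X$ with $r(N^+)=r(N)$.

Let $T\in\T$. Because $2\le b\le t-2$, the neighbours $p_b$ and $p_{b+1}$ of $x_b$ and $x_{b+1}$ in
$T$ are distinct and adjacent. Thus in $T-x_{b+1}$ the median of $x_a,x_b,x_{c+1}$ is $p_b$, and we
recover $T$ by hanging $x_{b+1}$ on the first edge $f$ of the path from $p_b$ to $x_{c+1}$. By
Observation~\ref{obs:switch}, some switching $S$ of $N$ restricts to $T-x_{b+1}$. As $S$ contains
$F$, the median of the three taxa in $S$ is $v$, and $e$ is the first edge of the path of $S$ that
represents $f$. Hanging $x_{b+1}$ on $e$ therefore turns $S$ into a switching $S^+$ of $N^+$ with
$S^+|X=T$. Hence $N^+$ is a solution for $\T$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[thick,dot/.style={circle,fill,inner sep=1.6pt}]
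\draw[dotted] (0,0)--(1.5,0) (3,0)--(4.5,0);
\draw (1.5,0)--node[above]{$f$}(3,0);
\draw (0,0) node[dot]{}--(0,-.8) node[dot,label=below:$x_a$]{};
\draw (1.5,0) node[dot,label=above:$p_b$]{}--(1.5,-.8) node[dot,label=below:$x_b$]{};
\draw (3,0) node[dot]{}--(3,-.8) node[dot,label=below:$x_{b+2}$]{};
\draw (4.5,0) node[dot]{}--(4.5,-.8) node[dot,label=below:$x_{c+1}$]{};
\draw[dotted] (7,-.8) node[dot,label=below:$x_a$]{}--(8.5,0)
   --(8.5,-.8) node[dot,label=below:$x_b$]{};
\draw (8.5,0) node[dot,label=above:$v$]{}--node[above]{$e$}(9.7,0) node[dot]{};
\draw[dotted] (9.7,0)--(11,-.8) node[dot,label=below:$x_{c+1}$]{};
\end{tikzpicture}
\caption{\emph{Left: part of the chain in $T-x_{b+1}$. Right: the paths in $F$ that connect $x_a$,
$x_b$ and $x_{c+1}$. Dotted lines are paths. For every input tree $T$, the path representing $f$
starts with the same edge $e$.}}
\label{fig:chain}
\end{figure}

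It remains to count the taxa.

\begin{claim}\label{cl:count}
If $\T$ has no common cherry and no common chain with more than $d$ taxa, and $h^{ru}(\T)\le k$,
then $|X|\le d(4k-1)+k$.
\end{claim}
\begin{proof}
We may assume $n=|X|\ge4$. Take a solution $N$ with $r\le k$ reticulations. Equating total indegree
and total outdegree shows that $N$ has $n+r-1$ nodes of outdegree 2. None of them has two taxa as
children, since these would form a common cherry. Call such a node a \emph{stem} if one of its
children is a taxon, and a \emph{fork} otherwise. At most $r$ taxa are children of reticulations,
so there are at least $n-r$ stems and at most $2r-1$ forks.

The stems induce a disjoint union of directed paths. Each of these paths, with its taxa, is
contained in every switching $S$, and only its two end nodes can be suppressed in $S|X$. Its taxa
thus form a common chain, so it has at most $d$ stems. The last stem of each path has an edge into
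a reticulation or a fork, and there are at most $2r+(2r-1)$ such edges. Hence $n-r\le d(4r-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Up to the name of the new taxon, a subtree reduction repeatedly deletes one taxon of a common
cherry. A $d$-chain reduction repeatedly deletes the last taxon of a common chain with at least
$d+1\ge 2k+4$ taxa. By Observation~\ref{obs:delete} and Claims~\ref{cl:cherry} and~\ref{cl:chain},
no such deletion changes whether $h^{ru}\le k$. The size bound is Claim~\ref{cl:count} applied to
$\T'$.
\end{proof}

\begin{cor}
For any number of input trees, {\ruhn} has a kernel with at most $8k^2+11k-3$ taxa and is FPT in
$k$.
\end{cor}
\begin{proof}
A tree on $X$ has $O(|X|)$ pendant subtrees, and it has at most four chains with given first and
last taxa. Each reduction removes a taxon, so $\T'$ can be computed in polynomial time. Take
$d=2k+3$ and return a trivial NO instance if $|X'|$ exceeds the bound. Otherwise the kernel can be
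solved by listing the rooted networks on $X'$ with at most $k$ reticulations and comparing their
switchings with $\T'$. Each such network has fewer than $2|X'|+2k$ nodes, so their number is
bounded by a function of $k$.
\end{proof}

\subsection{The hardness of RUHN}\label{sec:hard}

As in \cite{IKSSB}, we reduce from {\hn} on two rooted binary trees, which is NP-hard and APX-hard
\cite{BShard}. The reduction in \cite{IKSSB} attaches caterpillars that force the roots into
suitable positions. We leave the roots free and take many copies of the instance, of which the two
roots can disturb at most two.

\begin{lem}\label{lem:copies}
Let $T_1,T_2$ be rooted trees on the same $n$ taxa, and let $m=4n$. In polynomial time we can
construct unrooted trees $T_1^*,T_2^*$ with $h^{ru}(T_1^*,T_2^*)\le m\cdot h^r(T_1,T_2)$, such that
any solution for $\{T_1^*,T_2^*\}$ with $q$ reticulations yields in polynomial time a rooted
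network that displays $T_1$ and $T_2$ and has $p\le q/m+1/2$ reticulations.
\end{lem}
\begin{proof}
Fix a rooted tree $R$ with $m$ leaves and $m$ disjoint copies of the taxon set. To obtain $T_i^*$,
replace the $j$th leaf of $R$ by a copy $T_i^j$ of $T_i$ on the $j$th taxon set, for every $j$.
Then ignore directions and suppress the root. Replacing the leaves of $R$ by copies of an optimal
network for $T_1,T_2$ proves the inequality.

Now consider a solution $N$ with $q$ reticulations. Each of the two chosen roots subdivides an edge
of at most one copy. So for at least $m-2$ indices $j$, the given images contain images $I_1^j$ and
$I_2^j$ of the rooted trees $T_1^j$ and $T_2^j$. The $I_1^j$ are node-disjoint, so one of them
contains at most $q/(m-2)$ reticulations of $N$. For this $j$, every node of indegree 2 in
$I_1^j\cup I_2^j$ lies in both images and is therefore one of these reticulations. If the union has
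two sources, add a root above them. Cleaning up gives a network that displays $T_1$ and $T_2$ and
has $p\le q/(m-2)$ reticulations.

We can also ensure $p\le n$, since otherwise we use the network that places $T_1$ and $T_2$ below a
new root and has one reticulation above each taxon. Then $mp\le q+2p\le q+m/2$.
\end{proof}

\begin{thm}[{\cite[Theorem~4]{IKSSB}}]
Already for two trees, {\ruhn} is NP-hard and APX-hard.
\end{thm}
\begin{proof}
Write $h=h^r(T_1,T_2)$ and $h^*=h^{ru}(T_1^*,T_2^*)$. By Lemma~\ref{lem:copies}, for every integer
$\ell$ we have $h\le\ell$ if and only if $h^*\le m\ell$. This gives NP-hardness. If
$q\le(1+\varepsilon)h^*$, then $p-h\le\varepsilon h+1/2$. As $p-h$ is a non-negative integer,
either $p=h$ or $\varepsilon h\ge1/2$, and in both cases $p\le(1+2\varepsilon)h$. This holds for
every $\varepsilon>0$, so the construction is an approximation-preserving (AP) reduction.
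\end{proof}

\section{The unrooted variant (UHN) for two trees}\label{sec:uhn}

A \emph{TBR move} on an unrooted tree $T$ deletes an edge, which splits the taxa into sets $A$ and
$B$, and joins $T|A$ to $T|B$ by a new edge. Each end of the new edge subdivides an edge of its
tree, or is the taxon itself if that tree is a single taxon. The least number of moves that
transform $T_1$ into $T_2$ is denoted $d_{TBR}(T_1,T_2)$.

The following theorem is proved in \cite{IKSSB} through the characterization of $d_{TBR}$ by
agreement forests \cite{AS}, which we do not need. The insertion of an edge in the first half of
our proof is as in \cite{IKSSB,HLM}. The second half is related to an argument of Janssen and
Klawitter \cite{JK} on how displayed trees change when an edge of a network is moved.

\begin{thm}[{\cite[Theorem~3]{IKSSB}}]
Any two unrooted trees $T_1,T_2$ on $X$ satisfy $h^u(T_1,T_2)=d_{TBR}(T_1,T_2)$.
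\end{thm}
\begin{proof}
We may assume $|X|\ge4$. Suppose that $N$ displays $T$, and that $T'$ arises from $T$ by a move
with taxon sets $A$ and $B$. An image of $T$ contains disjoint images of $T|A$ and $T|B$. Subdivide
an edge of each at the position prescribed by the move (for a single taxon, subdivide its edge in
$N$) and join the two new nodes. This raises $r(N)$ by one, and the new network displays $T'$ as
well as every tree displayed before. Starting from $N=T_1$ we obtain $h^u\le d_{TBR}$.

Conversely, let $N$ display both trees, and extend their images to spanning trees $S_1$ and $S_2$,
so that $S_i|X=T_i$. At most $r(N)$ edges of $S_2$ lie outside $S_1$. If $f$ is such an edge, the
cycle of $S_1+f$ has an edge $e\notin S_2$, and $S=S_1-e+f$ is a spanning tree that shares one more
edge with $S_2$. Let $A$ and $B$ be the sets of taxa in the two components of $S_1-e$. If one of
them is empty, then $S|X=S_1|X$. Otherwise $S|X$ and $S_1|X$ are both obtained by joining $S_1|A$
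to $S_1|B$, so they are at most one move apart. We reach $S_2$ after at most $r(N)$ exchanges, and
hence $d_{TBR}\le h^u$.
\end{proof}

\section{Conclusions and open questions}\label{sec:concl}

We have seen that a network for a truncated instance of {\ruhn} extends to a network for the
original instance just by renaming and adding leaves. The argument needs three taxa of the chain in
one of $k+1$ components, which is the origin of the length $2k+3$. We do not know the smallest
length to which common chains can safely be truncated. It would also be interesting to know whether
other reduction rules can bring the number of taxa down to $O(k)$.

\end{document}
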